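\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\m}{\mathbf m}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sB}{\mathsf B}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Fredholm Criterion for Operators Associated with\\ Groups of Quantized Canonical Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

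\begin{document}
\maketitle

\begin{abstract}
Let a Lie group $G$ act on $L^2(M)$, $M$ a closed manifold, by quantized canonical transformations. Savin, Schrohe and Sternin gave a sufficient condition for the Fredholm property of the associated $G$-operators. We introduce limit symbols and show that they give a necessary and sufficient condition whenever the action on the transverse cosphere space is amenable. The group may be noncompact, the stabilizers may be nontrivial, and the transverse cosphere space may be singular. For compact stabilizers the criterion is expressed through the Fock spaces of the symplectic slices, and for discrete groups through the generic orbits. An example shows that amenability cannot be omitted.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a closed manifold, and let a Lie group $G$, possibly discrete, be represented on $L^2(M)$ by quantized canonical transformations $\Phi_g$. We consider the $G$-operators
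\begin{equation}\label{gop}
 D=A+\int_G D_g\Phi_g\,dg,
\end{equation}
where $A$ and the $D_g$ are pseudodifferential operators of order zero. Savin, Schrohe and Sternin \cite{SSS} attached to the integral in \eqref{gop} a symbol in the maximal crossed product $C(S^*_GM)\rtimes G$, where $S^*_GM\subset S^*M$ is the common zero set of the Hamiltonians of the action. For $A=1$ they proved that invertibility in the unitized crossed product implies the Fredholm property. The converse is false in general: the crossed product involves all representations of the stabilizers, and only some of them are realized in $L^2(M)$.

Necessary and sufficient conditions are known in special cases. For amenable discrete groups acting topologically freely they follow from the isomorphism theorem of Antonevich and Lebedev \cite{AL}. There is an extension to certain non-free actions, in which the relevant stabilizers are normal subgroups; see \cite[Section 6]{BNSS}. For compact groups acting on $M$ itself, Baldare, C\^ome and Nistor \cite{BCN} characterized the invariant pseudodifferential operators that are Fredholm on an isotypical component. For such actions Baldare, Savin and Schrohe \cite{BSS} recently showed that the Fredholm property of \eqref{gop} amounts to local invertibility over $M/G$, and they obtained a criterion in terms of symbols when $G$ is finite. We know of no earlier criterion for noncompact groups of positive dimension, for compact groups of general quantized canonical transformations, or for infinite discrete groups with general stabilizers.

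The purpose of this article is to give one criterion for all these cases. In Section~\ref{sec2} we associate a closed subgroup of the semidirect product of a stabilizer and the Heisenberg group with each suitable sequence of covectors tending to infinity. This subgroup determines a Hilbert space, on which the trajectory symbol of \cite{SSS} acts. We call the resulting operator a \emph{limit symbol}. It is computed from the action on $T^*M$ and from principal symbols alone. Theorem~\ref{main} states in particular:
\begin{quote}
\emph{If $G$ acts amenably on $S^*_GM$, then $1+\int_GD_g\Phi_g\,dg$ is Fredholm if and only if all its limit symbols are invertible.}
\end{quote}
No uniform bound on the inverses is required. The theorem also computes the essential norm, allows vector bundles and arbitrary $A$, and contains the Fredholm theorems of \cite{SSS}.

Section~\ref{sec3} makes the criterion explicit. If the stabilizers are compact, the representations that matter are those in the Fock space of the symplectic slice (Theorem~\ref{compact}). If $G$ is discrete, the generic orbits suffice (Theorem~\ref{discrete}). If points with trivial stabilizer are dense in $S^*_GM$, the condition of \cite{SSS} is necessary (Corollary~\ref{free}). The auxiliary results are proved in Section~\ref{sec4}. Section~\ref{sec5} contains examples, and an appendix treats wave packets.

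Several ideas are borrowed. Wave packets are used as by C\'ordoba and Fefferman \cite{CF}. The general scheme is that of limit operators \cite{RRS}. We localize norms as \v Spakula and Willett \cite{SW} do, with a partition of unity modelled on Roe's proof of property~A for warped cones \cite{Roe}. The nested localization that removes the uniform bound is due to Lindner and Seidel \cite{LS}, and the passage from attained norms to invertibility is as in \cite{NP}. Inner products defined by group averaging are familiar from quantum reduction \cite{Lan}. The new points are the limit groups, the proof that they account for all of the essential norm, and their analysis in Section~\ref{sec3}.

\section{$G$-operators and Limit Symbols}\label{sec2}

\paragraph{Definition of $G$-operators.}

Let $M$ be a closed Riemannian manifold of dimension $d$, let $E$ be a Hermitian bundle of rank $r$, and let $L^2$ be the space of square integrable $E$-valued half-densities. We write $\Psi$ for the norm closure of the classical pseudodifferential operators of order zero, $\cK$ for the compact operators, $\equiv$ for equality modulo $\cK$, and $\|\cdot\|_\ess$ for the norm modulo $\cK$.

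Put $Y=T^*M\setminus0$, $\theta=\xi\,dx$ and $\omega=d\theta$. We identify $X=Y/\R_+$ with the set of unit covectors and write $[m]=m/|m|$.

Let $G$ be a second countable Lie group with Lie algebra $\mathfrak g$ and left Haar measure $dg$, acting smoothly on $Y$ by homogeneous canonical transformations. For $z\in Y$, the symbol $G_z$ always means the stabilizer of the covector $z$, not that of its ray. An element $\eta\in\mathfrak g$ generates a vector field $m\mapsto\eta_m$ with Hamiltonian $H_\eta(m)=\theta(\eta_m)$. The transverse cosphere space is the closed invariant set
$$
 Z=S^*_GM=\{z\in X\mid H_\eta(z)=0\text{ for all }\eta\in\mathfrak g\}.
$$

Let $\Phi_g$ be classical Fourier integral operators of order zero on $L^2$, associated with the transformations $g$, whose phases and amplitudes depend smoothly on $g$. We assume that
\begin{equation}\label{rep}
 \Phi_g^*\Phi_g\equiv1,\qquad \Phi_g\Phi_k\equiv\Phi_{gk}.
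\end{equation}
The errors in \eqref{rep} are then smooth families of order $-1$. Both settings of \cite{SSS} reduce to this one. For discrete groups one applies \cite[Proposition 1]{SSS}, and for Lie groups one discards a norm continuous family of compact operators.

A \emph{$G$-operator} is an operator \eqref{gop} with $A\in\Psi$ and $\{D_g\}\in C_c(G,\Psi)$. We write $\Phi(f)=\int f(g)\Phi_g\,dg$ for $f\in C_c^\infty(G)$.

By Egorov's theorem, conjugation with $\Phi_g$ defines an action of $G$ on $C(X,\End E)$. The mapping $\{\sigma(D_g)\}\mapsto\int D_g\Phi_g\,dg$ is an $L^1$-bounded $*$-homomorphism into the Calkin algebra, so it extends to a homomorphism $Q$ on the maximal crossed product $C(X,\End E)\rtimes G$; cf.\ \cite[Lemma 1]{SSS}. Let $\cJ$ be the $C^*$-algebra of operators whose classes lie in the range of $Q$. It is the closed span of $\cK$ and the products $\Phi(f)A$, and also that of $\cK$ and the products $A\Phi(f)$. It is an ideal in the $C^*$-algebra $\cA=\Psi+\cJ$.

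The four lemmas of this section are proved in Section~\ref{sec4}.

\begin{lemma}\label{ideal}
Let $A\in\Psi$. If $\sigma(A)$ vanishes on $Z$, then $\cJ A\subset\cK$. Moreover, $A\in\cJ$ if and only if $\sigma(A)$ vanishes on $X\setminus Z$. Hence $\cA/\cJ\cong C(\overline{X\setminus Z},\End E)$.
\end{lemma}

\paragraph{Limit groups.}

Embed $X$ smoothly in the unit sphere of a Euclidean space, and embed $Y$ as the cone over it by $m\mapsto|m|^{1/2}[m]$. Let $\rho$ be the Euclidean distance on this cone and $B(m,R)$ the closed balls. Homogeneity gives two facts that we use throughout:
\begin{itemize}
\item the Liouville volume of $B(m,R)$ is comparable to $R^{2d}$, uniformly in $m$ and $R$;
\item the elements of a compact subset of $G$ act by uniformly Lipschitz, volume preserving maps.
\end{itemize}
Fix a compact neighborhood $U$ of $e\in G$, with $U=\{e\}$ for discrete $G$, and let $v(m)$ be the Haar measure of $\{g\in U\mid\rho(gm,m)\le1\}$.

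On $\cS=\cS(\R^d,\mathbb C^r)$ we have the Weyl operators
$$
 T(q,p)\varphi(s)=e^{ip(s-q/2)}\varphi(s-q),\qquad T(w)T(w')=e^{i\omega(w,w')/2}T(w+w').
$$
The operators $e^{it}T(w)$ form the reduced Heisenberg group $\mathbb H$.

Charts on $M$ are understood to include an orthonormal frame of $E$. For $m=(x,\xi)$ and $m'=(x',\xi')$ in a chart we set
\begin{equation}\label{h}
 h(m,m')=\exp\Bigl(-i\int_m^{m'}\theta\Bigr)\,T\bigl(|m|^{1/2}(x'-x),\,|m|^{-1/2}(\xi'-\xi)\bigr)\in\mathbb H,
\end{equation}
integrating along the straight segment. We regard $h(m,m')$ as defined only when $\rho(m,m')\le\varepsilon_0|m|^{1/2}$, for a small fixed $\varepsilon_0$. The length of the argument of $T$ is then comparable to $\rho(m,m')$.

Let $\m=(m_n)$ be a sequence with $|m_n|\to\infty$ and $[m_n]\to z$. We call $z$ its \emph{base point}, fix a chart at $z$, and write
$$
 h_n(g)=h(m_n,gm_n),\qquad v_n=v(m_n).
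$$
Let $\nu_n$ be the image of the measure $v_n^{-1}dg$ under the partially defined map $g\mapsto(g,h_n(g))\in G\times\mathbb H$.

\begin{definition}
The sequence $\m$ is \emph{admissible} if $\nu_n$ converges vaguely to a measure $\nu$. Its \emph{limit group} $L$ is the set of all limits, along subsequences, of sequences $(g_n,h_n(g_n))$ with $g_n\in G$.
\end{definition}

For $k\in G_z$ the principal symbol of $\Phi_k$ at $z$ defines an operator $\mu_z(k)$ on $\cS$. It is the tensor product of a metaplectic operator and a matrix; see (W2) in the appendix. By (W2) and \eqref{rep}, $\mu_z$ is a unitary representation of $G_z$, and
\begin{equation}\label{meta}
 \mu_z(k)T(w)=T(kw)\mu_z(k),
\end{equation}
where $k$ acts on $T_zY=\R^{2d}$ by its differential. Thus $G_z\times\mathbb H$ is a group with the product $(k,h)(k',h')=(kk',h\mu_z(k)h'\mu_z(k)^{-1})$.

\begin{lemma}\label{group}
Every sequence with $|m_n|\to\infty$ has an admissible subsequence. For an admissible sequence, $L$ is a closed subgroup of $G_z\ltimes\mathbb H$ and $\nu$ is a left Haar measure on $L$.
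\end{lemma}

Limit groups can be computed by the following rule. Write $m_n=\lambda_nz_n$ with $z_n\to z$ in $Y$, and let $\gamma_n$ be a path from $z_n$ to $g_nz_n$. Suppose that the magnified paths $\lambda_n^{1/2}(\gamma_n-z_n)$ converge, piecewise in $C^1$, to a path from $0$ to $w$ inside an isotropic linear subspace. Then the symplectic area between the magnified path and its chord tends to zero, and Stokes' formula gives
\begin{equation}\label{phase}
 \exp\Bigl(i\lambda_n\int_{\gamma_n}\theta\Bigr)h_n(g_n)\longrightarrow T(w).
\end{equation}

\paragraph{The limit symbol.}

For $A\in\Psi$ put $a_A(g)=\sigma(\Phi_g^*A\Phi_g)(z)$. In the scalar case this is $\sigma(A)(gz)$. The \emph{trajectory symbol} of \eqref{gop} at $z$ is given, as in \cite{SSS}, by
\begin{equation}\label{traj}
 [\sigma(D)(z)f](g)=a_A(g)f(g)+\int_Ga_{D_k}(g)f(k^{-1}g)\,dk .
\end{equation}
We let it act on $C_c(G,\cS)$. An admissible sequence $\m$ based at $z$ defines on this space the form
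\begin{equation}\label{form}
 \langle f,f'\rangle_\m=\int_G\int_L\bigl(h\mu_z(k)f(gk),f'(g)\bigr)_{L^2(\R^d)}\,d\nu(k,h)\,dg .
\end{equation}
With the wave packet maps $W_n=W_{m_n}:\cS\to L^2$ of the appendix, set
$$
 I_nf=v_n^{-1/2}\int_G\Phi_gW_nf(g)\,dg\in L^2 .
$$

\begin{lemma}\label{test}
The integral \eqref{form} converges absolutely. For $f,f'\in C_c(G,\cS)$ and every $G$-operator $D$,
$$
 (I_nf,I_nf')\to\langle f,f'\rangle_\m,\qquad I_nf\to0\text{ weakly},\qquad \|DI_nf-I_n\sigma(D)(z)f\|\to0 .
$$
If the form \eqref{form} is not zero, then $H_\eta(m_n)=O(|m_n|^{1/2})$ for all $\eta\in\mathfrak g$, and in particular $z\in Z$.
\end{lemma}

The form is therefore nonnegative. Let $\cH_\m$ be the Hilbert space obtained by dividing by its null space and completing.

Fix a free ultrafilter $\cU$ on $\mathbb N$. Let $L^2_\cU$ be the Hilbert space of bounded sequences in $L^2$ with the inner product $\lim_\cU(u_n,u'_n)$, modulo null sequences. The algebra $\cA$ acts on it termwise. By Lemma~\ref{test}, $f\mapsto(I_nf)$ defines an isometry
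$$
 I:\cH_\m\longrightarrow L^2_\cU
$$
whose range is invariant under $\cA$ and annihilated by $\cK$. We obtain a unital $*$-representation $\sigma_\m$ of $\cA/\cK$ on $\cH_\m$, given on $G$-operators by \eqref{traj}. By (W2) and \eqref{avg} below, a change of chart does not change $\ran I$, so it gives an equivalent representation.

\begin{definition}
The operator $\sigma_\m(D)$ on $\cH_\m$ is the \emph{limit symbol} of $D\in\cA$ along $\m$. An operator $D\in A+\cJ$, $A\in\Psi$, is \emph{limit elliptic} if
\begin{enumerate}
\item[(E1)] $\sigma(A)$ is invertible on $\overline{X\setminus Z}$;
\item[(E2)] $\sigma_\m(D)$ is invertible for every admissible $\m$ based in $Z$.
\end{enumerate}
\end{definition}
The operator on the zero space counts as invertible. Condition (E1) is automatic if $A=1$ or if $G$ is discrete.

\paragraph{The Fredholm theorem.}

The action on a locally compact invariant set $Z'\subset X$ is \emph{amenable} \cite{AD} if, for all compact $C\subset Z'$ and $K\subset G$ and all $\delta>0$, there is a nonnegative $\beta\in C_c(X\times G)$ with $\int\beta(z,g)\,dg=1$ for all $z\in X$ and
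\begin{equation}\label{amen}
 \int_G|\beta([kz],kg)-\beta(z,g)|\,dg<\delta,\qquad z\in C,\ k\in K .
\end{equation}
Usually $\beta$ is only given over $Z'$; one extends it from a compact part by Tietze's theorem and normalizes. Every action of an amenable group is amenable.

\begin{theorem}\label{main}
\begin{enumerate}
\item[1)] Every Fredholm operator in $\cA$ is limit elliptic.
\item[2)] If $G$ acts amenably on $Z$, then every limit elliptic operator is Fredholm, and
$$
 \|D\|_\ess=\max_\m\|\sigma_\m(D)\|\qquad\text{for }D\in\cJ .
$$
\item[3)] Let $Z_0\subset Z$ be closed and invariant, and let the action on $Z\setminus Z_0$ be amenable. Suppose that the symbol of $D=1+\int D_g\Phi_g\,dg$ is invertible in $(C(Z_0,\End E)\rtimes G)^+$, and that its limit symbols based in $Z\setminus Z_0$ are invertible. Then $D$ is Fredholm.
\end{enumerate}
\end{theorem}
The Fredholm theorems of \cite{SSS} are the case $Z_0=Z$ of 3).

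\begin{proof}
1. A Fredholm operator in $\cA$ is invertible in the $C^*$-algebra $\cA/\cK$. It is therefore invertible in $\cA/\cJ$ and in each representation $\sigma_\m$. In view of Lemma~\ref{ideal} this proves 1).

2. We treat 2) and 3) together, taking $Z_0=\emptyset$ in 2). Let $\cJ_0\subset\cJ$ be the ideal of operators with class in $Q(C_0(X\setminus Z_0,\End E)\rtimes G)$. We say that $\m'$ is \emph{derived} from $(m_n)$ if it is a subsequence of a sequence $m'_n\in K\cdot B(m_n,R)$, where the compact set $K\subset G$ and the radius $R$ are fixed. This relation is transitive. The main step is the following lemma.

\begin{lemma}\label{key}
Let the action on $Z\setminus Z_0$ be amenable. For each $D\in\cJ_0$ there is a sequence $(m_n)$ with $|m_n|\to\infty$ such that $\|\sigma_{\m'}(D)\|=\|D\|_\ess$ for every admissible $\m'$ derived from $(m_n)$.
\end{lemma}

This gives the norm formula in 2).

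3. Let $D$ satisfy the hypotheses of 2) or 3). Then $D$ is invertible modulo $\cJ_0$. In case 2) this is (E1). In case 3) it holds because maximal crossed products preserve short exact sequences \cite[Proposition 3.19]{Wil}, so that $Q$ induces a homomorphism $C(Z_0,\End E)\rtimes G\to\cJ/\cJ_0$.

Suppose that $D$ is not Fredholm. Then one of $D^*D$ and $DD^*$, call it $P$, has $0$ in its essential spectrum. The spectrum of $P$ modulo $\cJ_0$ lies in $[\delta,\infty)$ for some $\delta>0$. For $\phi(t)=\max(1-t/\delta,0)$ we have $\phi(P)\in\cJ_0$ and $\|\phi(P)\|_\ess=1$. Lemma~\ref{key} provides $\m$ with $\|\phi(\sigma_\m(P))\|=1$. Hence $0$ is in the spectrum of $\sigma_\m(P)$, and $\sigma_\m(D)$ is not invertible.

The base point of $\m$ lies in $Z$ by Lemma~\ref{test}. It does not lie in $Z_0$, since by \eqref{traj} the limit symbols based there vanish on $\cJ_0$. This contradicts the hypothesis.
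\end{proof}

\section{Explicit Ellipticity Conditions}\label{sec3}

\paragraph{The slice symbol.}

Let $z\in Z$. The form $\theta$ vanishes on the orbit $Gz\subset Y$, so $N_z=\{\eta_z\mid\eta\in\mathfrak g\}$ is isotropic. The \emph{symplectic slice} at $z$ is $V_z=N_z^\omega/N_z$. It is defined whether or not $Z$ is smooth at $z$.

\begin{proposition}\label{ray}
Every admissible sequence of the form $m_n=\lambda_nz$ has the limit group $\{(k,T(w))\mid k\in G_z,\ w\in N_z\}$.
\end{proposition}
\begin{proof}
Let $\mathfrak p\subset\mathfrak g$ be a complement of the Lie algebra of $G_z$. For a convergent sequence $g_n$, the distances $\rho(g_nm_n,m_n)$ are bounded if and only if $g_n=\exp(\lambda_n^{-1/2}\eta_n)k_n$ for large $n$, with $k_n\in G_z$ and bounded $\eta_n\in\mathfrak p$. If $\eta_n\to\eta$, apply \eqref{phase} to the paths $t\mapsto\exp(t\lambda_n^{-1/2}\eta_n)z$, on which $\theta$ vanishes. It gives $h_n(g_n)\to T(\eta_z)$.
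\end{proof}

The corresponding form \eqref{form} is unique up to a positive factor. We denote it by $\langle\cdot,\cdot\rangle_z$ and call the limit symbol $\sigma_z(D)$ on $\cH_z$ the \emph{slice symbol}.

Let $\cF_z$ be the Hilbert space defined by the form $\int_{N_z}(T(w)\varphi,\varphi')\,dw$ on $\cS$. After a metaplectic transformation, $T(N_z)$ consists of the translations in a group $s'$ of the variables $s=(s',s'')$. The norm is then that of $\int\varphi(s',s'')\,ds'$ in $L^2(ds'')$. Thus $\cF_z$ is the tensor product of the fiber $E_x$, $z=(x,\xi)$, and the Schr\"odinger representation space of $V_z$.

Suppose that $G_z$ is compact. Then $\mu_z$ descends to a unitary representation on $\cF_z$, the Haar measure of the limit group is $dw\,dk$, and
\begin{equation}\label{ind}
 \cH_z=L^2(G,\cF_z)^{G_z}=\{F\in L^2(G,\cF_z)\mid F(gk)=\mu_z(k)^{-1}F(g),\ k\in G_z\}.
\end{equation}
Choose an invariant compatible complex structure on $V_z$, and let $V_z^+\subset V_z\otimes\mathbb C$ be the space of creation operators. By \eqref{meta} and the irreducibility of the Schr\"odinger representation,
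$$
 \cF_z=E_x\otimes\bigoplus_{j\ge0}\Sym^jV_z^+
$$
as a representation of $G_z$, where the action on $E_x$ is that on the vacuum vectors. So the slice symbol is a direct sum of the operators \eqref{traj} on the spaces $L^2(G,E_x\otimes\tau)^{G_z}$, where $\tau$ runs over the irreducible constituents of the symmetric algebra of $V_z^+$.

\begin{corollary}\label{free}
Let $G$ act amenably on $Z$, and let the points with $G_z=\{e\}$ be dense in $Z$. Then $\cJ/\cK\cong C(Z,\End E)\rtimes G$. In particular, the ellipticity condition of \cite{SSS} is necessary for the Fredholm property.
\end{corollary}
\begin{proof}
By Lemma~\ref{ideal}, $Q$ factors through this crossed product. If $G_z$ is trivial, \eqref{ind} shows that $\sigma_z$ is a multiple of the trajectory symbol on $L^2(G,E_x)$. The norm of the trajectory symbol is lower semicontinuous in $z$, so it is at most $\|D\|_\ess$ for all $z\in Z$. Its supremum is the reduced crossed product norm. For amenable actions this equals the maximal norm \cite{AD}.
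\end{proof}

\paragraph{Compact stabilizers.}

The next theorem applies in particular to all compact Lie groups.

\begin{theorem}\label{compact}
Let $G$ act amenably on $Z$, and let $G_z$ be compact for all $z\in Z$. Then $D\in\cA$ is Fredholm if and only if {\rm(E1)} holds and $\sigma_z(D)$ is invertible on $L^2(G,\cF_z)^{G_z}$ for all $z\in Z$. For noncompact $D\in\cJ$ we have $\|D\|_\ess=\max_{z\in Z}\|\sigma_z(D)\|$.
\end{theorem}
\begin{proof}
Let $\m$ be admissible, with base point $z$ and $\cH_\m\ne0$. We shall find an admissible $\m'$ derived from $\m$ such that
\begin{equation}\label{dom}
 \|\sigma_{\m'}(D)\|\le\|\sigma_z(D)\|,\qquad D\in\cA .
\end{equation}
Together with Lemma~\ref{key} this proves the norm formula. The criterion then follows as in Steps 1 and 3 of the proof of Theorem~\ref{main}.

1. Choose a $G_z$-invariant complement $\mathfrak p$ of the Lie algebra of $G_z$, and a small $G_z$-invariant submanifold $\Pi\ni z$ of $Y$ with $T_zY=N_z\oplus T_z\Pi$. Put
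$$
 \Sigma=\{y\in\Pi\mid H_\eta(y)=0\text{ for all }\eta\in\mathfrak p\}.
$$
For $\eta$ in a basis of $\mathfrak p$, the differentials $dH_\eta=-\omega(\eta_z,\cdot)$ at $z$ are independent and vanish on $N_z$. They are therefore independent on $T_z\Pi$. So $\Sigma$ is a $G_z$-invariant submanifold near $z$, and $V=T_z\Sigma$ is a complement of $N_z$ in $N_z^\omega$. In particular $\Sigma$ is symplectic near $z$.

Put $\lambda_n=|m_n|$ and choose $g_n\to e$ with $g_n^{-1}[m_n]\in\Pi$. By Lemma~\ref{test} and the identity $H_\eta(g^{-1}m)=H_{\operatorname{Ad}_g\eta}(m)$, all Hamiltonians are $O(\lambda_n^{-1/2})$ at these points. Hence these points lie within $O(\lambda_n^{-1/2})$ of points $z_n\in\Sigma$. Let $\m'$ be an admissible subsequence of $m'_n=\lambda_nz_n$. It is derived from $\m$ and based at $z$. From now on $h_n$, $v_n$, $\nu_n$ and $\nu$ refer to $\m'$.

2. The equivariant Darboux theorem \cite{GS} gives a $G_z$-equivariant symplectomorphism $\kappa$ from a neighborhood of $z$ in $\Sigma$ onto a ball in $V$, with $\kappa(z)=0$ and $d\kappa_z=1$. Let $\theta_0=\frac12\omega(w,dw)$ on $V$. The form $\theta|_\Sigma-\kappa^*\theta_0$ is closed and invariant, so it is the differential of an invariant function.

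Set $w_n=\lambda_n^{1/2}\kappa(z_n)$; this sequence may be unbounded. Write the elements near $G_z$ as $g=\exp(\lambda_n^{-1/2}\eta)k$ with $\eta\in\mathfrak p$ and $k\in G_z$. The map $(\eta,y)\mapsto\exp(\eta)y$ embeds a neighborhood of $(0,z)\in\mathfrak p\times\Sigma$ in $Y$. Hence $\rho(gm'_n,m'_n)$ is comparable to $|\eta|+|kw_n-w_n|$.

Join $z_n$ to $kz_n$ by the segment in the coordinates $\kappa$, and then $kz_n$ to $gz_n$ by the flow line of $\eta$. On the first piece, $\lambda_n\int\theta=\frac12\omega(w_n,kw_n)$. On the second piece $\theta$ vanishes, because $H_\eta(kz_n)=0$ and $H_\eta$ is constant along its flow. Since $V\subset N_z^\omega$, we may apply \eqref{phase}. It gives
\begin{equation}\label{conj}
 h_n(g)=T(-w_n)T(\eta_z)T(kw_n)+o(1)\quad\text{in }\mathbb H,
\end{equation}
uniformly as long as $|\eta|+|kw_n-w_n|$ stays bounded.

3. For bounded $\eta$ we have $v_n^{-1}dg=b_n(1+o(1))\,d\eta\,dk$ with constants $b_n>0$. Let $\nu'_n$ be the image of $b_n\,d\eta\,dk$ under
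$$
 (\eta,k)\longmapsto\bigl(k,\,T(-w_n)T(\eta_z)T(kw_n)\bigr).
$$
By \eqref{conj}, $\nu'_n\to\nu$ vaguely. Estimate \eqref{v1} below, applied to the elements $g$ with $|\eta|\le1$, shows that $b_n\,dk$ gives mass $O((1+R)^{2d})$ to $\{|kw_n-w_n|\le R\}$. So the $\nu'_n$ have uniformly polynomial growth, while the integrand of \eqref{form} decreases rapidly in $h$. Using \eqref{meta}, we obtain
$$
 \|f\|^2_{\m'}=\lim_n b_n\|T(w_n)f\|_z^2,\qquad f\in C_c(G,\cS).
$$
The operators $T(w_n)$ commute with \eqref{traj}. This proves \eqref{dom} for $G$-operators, and by continuity for all $D\in\cA$.
\end{proof}

\paragraph{Discrete groups.}

Let $G$ be discrete, so that $Z=X$ and $\cA=\cJ$. Call $z\in X$ \emph{generic} if every $k\in G_z$ acts trivially on some neighborhood of $z$ in $Y$. Generic points are dense by Baire's theorem.

At a generic point each $\Phi_k$, $k\in G_z$, is microlocally pseudodifferential, and $\mu_z(k)$ is the unitary matrix $\sigma(\Phi_k)(z)$. Hence $\sigma_z(D)$ is a multiple of the operator \eqref{traj} on the space
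$$
 \Bigl\{F:G\to E_x\Bigm| F(gk)=\sigma(\Phi_k)(z)^{-1}F(g)\text{ for }k\in G_z,\ \sum_{G/G_z}|F|^2<\infty\Bigr\}.
$$
Norms defined by generic points also occur in the essential crossed products of \cite{KM}.

\begin{theorem}\label{discrete}
Let the discrete group $G$ act amenably on $X$, and let $X'$ be any dense set of generic points. Then $\|D\|_\ess=\sup_{z\in X'}\|\sigma_z(D)\|$ for all $D\in\cA$. Consequently, $D$ is Fredholm if and only if the $\sigma_z(D)$, $z\in X'$, are invertible with uniformly bounded inverses.
\end{theorem}
\begin{proof}
1. It suffices to prove the inequality $\le$ for finite sums $D=\sum D_g\Phi_g$. The direct sum of the $\sigma_z$ is then faithful on $\cA/\cK$, which gives the criterion.

By Lemma~\ref{key} there is an admissible $\m$ with $z_n=[m_n]\in X'$ and $\|\sigma_\m(D)\|=\|D\|_\ess$. We may also assume that the indicator functions of the groups $G_{z_n}$ converge pointwise to that of a subgroup $\Gamma_0$.

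Admissibility means here that each sequence $h_n(k)$ either converges to some $h(k)$ or leaves all compact sets. The elements of the first kind form a subgroup $\Gamma\subset G_z$, where $z$ is the base point. It contains $\Gamma_0$, and $h=1$ on $\Gamma_0$. The formula
$$
 (\mathcal R_kf)(g)=h(k)\mu_z(k)f(gk)
$$
defines a unitary representation of $\Gamma$ on $l^2(G,L^2(\R^d,\mathbb C^r))$. It commutes with \eqref{traj}, because $a_A(gk)=\mu_z(k)^{-1}a_A(g)\mu_z(k)$ by (W2). For finitely supported $f$ we have
$$
 \|f\|_\m^2=\sum_{k\in\Gamma}(\mathcal R_kf,f),\qquad
 \|f\|_0^2:=\sum_{k\in\Gamma_0}(\mathcal R_kf,f)=\lim_n\|f\|_{z_n}^2 .
$$
Likewise $\|\sigma(D)(z)f\|_0=\lim\|\sigma(D)(z_n)f\|_{z_n}$. Hence $\|\sigma(D)(z)f\|_0\le C\|f\|_0$, where $C=\sup_n\|\sigma_{z_n}(D)\|$.

2. For a finitely supported real function $c$ on $\Gamma$, put $f_c=\sum c(k)\mathcal R_kf$, and let $\bar c$ be the push-forward of $c$ to $\Gamma_0\backslash\Gamma$. Expanding the square gives
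$$
 \|f_c\|_0^2=\sum_{k\in\Gamma}(\mathcal R_kf,f)\sum_{y\in\Gamma_0\backslash\Gamma}\bar c(y)\bar c(yk).
$$
Stabilizers of an amenable action are amenable, by \eqref{amen}, so $\Gamma$ is amenable. We can therefore let $\bar c$ run through a sequence of asymptotically invariant unit vectors in $l^2(\Gamma_0\backslash\Gamma)$. Then $\|f_c\|_0\to\|f\|_\m$ for every finitely supported $f$. Since $(\sigma(D)(z)f)_c=\sigma(D)(z)f_c$, we conclude that $\|\sigma_\m(D)\|\le C$.
\end{proof}

\section{Proofs of the Auxiliary Results}\label{sec4}

\subsection{Proof of Lemma \ref{ideal}}

1. The first statement is essentially \cite[Lemma 2]{SSS}; we give a short proof for the present setting. Let $P_\eta$ be a pseudodifferential operator with principal symbol $H_\eta$. Differentiating the phase and using \eqref{rep}, we find that $\frac d{dt}\big|_{t=0}\Phi_{g\exp t\eta}+i\Phi_gP_\eta$ has order zero. Integration by parts on $G$ shows that $\Phi(f)P_\eta$ is bounded.

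If $\sigma(A)$ is smooth and supported off $Z$, then $A\equiv\sum_jP_{\eta_j}A_j$ with $A_j$ of order $-1$. So $\Phi(f)A$ is compact. The statement follows by density.

2. If $A\in\cJ$, then $AA'$ is compact whenever $\sigma(A')|_Z=0$. Thus $\sigma(A)$ vanishes off $Z$.

For the converse we may assume that $A$ is classical, with microsupport in the interior of $Z$. All Hamiltonian vector fields vanish on the cone over this interior, so the identity component of $G$ acts trivially there. For $g$ near $e$, the family $\Phi_gA$ is thus pseudodifferential and norm continuous. Hence $\Phi(f)A\to\Phi_eA\equiv A$ in norm as $f$ runs through an approximate identity. \qed

\subsection{Proofs of Lemmas \ref{group} and \ref{test}}

\paragraph{Volume estimates.}

Let $K\subset G$ be compact. We claim that, for all $m,m'\in Y$,
\begin{gather}
 |\{g\in K\mid\rho(gm,m')\le R\}|\le C_K(1+R)^{2d}v(m),\label{v1}\\
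 \vol(K\cdot B(m,R))\le C_{K,R}\,v(m)^{-1}.\label{v2}
\end{gather}

To prove \eqref{v1}, split $K$ into finitely many sets $K_i$ with $K_i^{-1}K_i\subset U$. Cover $B(m',R)$ by $O((1+R)^{2d})$ sets so small that their images under each element of $K^{-1}$ have diameter at most $1$. If $g_0,g\in K_i$ map $m$ into the same small set, then $g_0^{-1}g\in U$ and $\rho(g_0^{-1}gm,m)\le1$. For fixed $g_0$ these $g$ form a set of measure at most $v(m)$.

To prove \eqref{v2}, let $y\in kB(m,R)$ with $k\in K$. If $g\in U$ and $\rho(gm,m)\le1$, then $(kg)^{-1}y\in B(m,R')$, where $R'=C(R+1)$. Hence
$$
 \int_{KU}1_{B(m,R')}(g^{-1}y)\,dg\ge v(m).
$$
Integration over $y\in K\cdot B(m,R)$ gives \eqref{v2}.

Next let $e_n(g)$, $g\in K$, be a family of packets with centers $gm_n$, continuous in $g$, and put $\varepsilon_n=\sup_g\|e_n(g)\|$. Taking the geometric mean of (W1) and the trivial bound, we get
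$$
 |(e_n(g),e_n(g'))|\le C_N\varepsilon_n(1+\rho(gm_n,g'm_n))^{-N}.
$$
With \eqref{v1} this yields
\begin{equation}\label{avg}
 \Bigl\|v_n^{-1/2}\int_Ke_n(g)\,dg\Bigr\|^2\le C\varepsilon_n .
\end{equation}

\paragraph{Proof of Lemma \ref{group}.}

1. By \eqref{v1}, the $\nu_n$ are uniformly bounded on compact sets. By the definition of $v_n$, they give mass at least $1$ to a fixed compact set. So admissible subsequences exist, and $\nu\ne0$.

2. Suppose that $(g_n,h_n(g_n))\to l=(k,h)$ along a subsequence. Then $\rho(g_nm_n,m_n)$ is bounded, so $kz=z$. By (W2) and (W3),
\begin{equation}\label{star}
 \|\Phi_{g_n}W_n\varphi-W_nh\mu_z(k)\varphi\|\to0,\qquad\varphi\in\cS .
\end{equation}
If $(g'_n,h_n(g'_n))\to l'$ along a further subsequence, then $\rho(g_ng_n'm_n,m_n)$ is bounded. By \eqref{star} and \eqref{rep}, the only possible limit point of $(g_ng'_n,h_n(g_ng'_n))$ is $ll'$.

3. The formula for left multiplication by $l$ makes sense on all of $G\times\mathbb H$. For $\phi\in C_c(G\times\mathbb H)$, Step 2 shows that
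$$
 \phi\bigl(g_ng,h_n(g_ng)\bigr)-\phi\bigl(l\cdot(g,h_n(g))\bigr)\longrightarrow0
$$
uniformly in $g$. Both terms are supported in a set of measure $O(v_n)$, by \eqref{v1}. Since $dg$ is left invariant, $\nu$ is invariant under $l$.

Let $L'$ be the closed subgroup of all elements of $G_z\ltimes\mathbb H$ that preserve $\nu$. We have $\operatorname{supp}\nu\subset L\subset L'$. The support is nonempty and $L'$-invariant, so the three sets coincide. \qed

\paragraph{Proof of Lemma \ref{test}.}

1. By \eqref{v1}, $\nu$ has polynomial growth in $h$ over compact subsets of $G$. The integrand of \eqref{form} decreases rapidly in $h$, so the integral converges absolutely. We have
$$
 (I_nf,I_nf')=\int_G\int_G\bigl(\Phi_{gk}W_nf(gk),\Phi_gW_nf'(g)\bigr)\,v_n^{-1}dk\,dg .
$$
By (W1) and (W2), the integrand is $O((1+\rho(km_n,m_n))^{-N})$ for every $N$. By \eqref{v1}, the region $\rho(km_n,m_n)>R$ contributes $O(1/R)$, uniformly in $n$.

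If $g_n\to g$ and $(k_n,h_n(k_n))\to(k,h)$, then by \eqref{rep} and \eqref{star} the integrand at $(g_n,k_n)$ tends to the integrand of \eqref{form}. Extend the latter continuously from $k\in G_z$ to $k\in G$. On the region $\rho(km_n,m_n)\le R$ the two integrands then differ by $o(1)$ uniformly. The vague convergence $\nu_n\to\nu$ now gives the first assertion.

2. The sequence $I_nf$ is bounded, and $v_n\ge c|m_n|^{-\dim G/2}$. By (W1), the pairing of $I_nf$ with a smooth section is $O(|m_n|^{-\infty})$. Hence $I_nf\to0$ weakly.

3. For classical $A$ and for $k\in G$, apply \eqref{avg} to the packets
$$
 A\Phi_gW_nf(g)-\Phi_gW_na_A(g)f(g)\qquad\text{and}\qquad(\Phi_k\Phi_{k^{-1}g}-\Phi_g)W_nf(k^{-1}g).
$$
Their norms tend to zero uniformly in $g$, by (W2) and \eqref{rep}. Thus
$$
 AI_nf=I_n(a_Af)+o(1),\qquad\Phi_kI_nf=I_nf(k^{-1}\cdot)+o(1).
$$
The first relation extends to $A\in\Psi$ by approximation and \eqref{avg}. Composing the two relations and integrating over $k$, with dominated convergence, gives the third assertion.

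4. Suppose that $|H_\eta(m_n)|/|m_n|^{1/2}\to\infty$ along a subsequence. Put $t_n=\pi/H_\eta(m_n)$ and $g_n=\exp(t_n\eta)$. The flow line from $[m_n]$ to $g_n[m_n]$ has length $o(|m_n|^{-1/2})$, and along it $|m_n|\int\theta=t_nH_\eta(m_n)=\pi$. By \eqref{phase}, $(e,-1)\in L$. Invariance of $\nu$ under this element shows that the form \eqref{form} equals its negative. \qed

\subsection{Proof of Lemma \ref{key}}

Let $\sB$ be the wave packet transform of (W4). For a Borel set $\Omega\subset Y$ put
$$
 n_D(\Omega)=\|\sB D\sB^*1_\Omega\| .
$$
We say that $\Omega$ has \emph{size} $(K,R)$ if $\Omega\subset K\cdot B(m,R)$ for every $m\in\Omega$; here $K\subset G$ is compact. We first show that the limit symbols control $n_D$ on sets of bounded size, and then that such sets carry almost all of the norm. Only the second step uses amenability.

\begin{proposition}\label{local}
Let $\m$ be admissible, let $\Omega_n\subset K\cdot B(m_n,R)$, and let $D\in\cJ$. Then $\lim_\cU n_D(\Omega_n)\le\|\sigma_\m(D)\|$.
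\end{proposition}
\begin{proof}
1. Let $\psi_y$ be one of the families in (W4), let $y_n\in K\cdot B(m_n,R)$, and let $f\in C_c^\infty(G)$. We claim that
\begin{equation}\label{inran}
 \bigl(v_n^{-1/2}\Phi(f)\psi_{y_n}\bigr)_n\in\ran I .
\end{equation}
Choose $k_n\in K$ with $k_n^{-1}y_n\in B(m_n,R)$. By (W2) and (W3), $\Phi_{k_n^{-1}}\psi_{y_n}=W_n\varphi_n+o(1)$ with $\varphi_n$ bounded in $\cS$. Bounded sets in $\cS$ are relatively compact, so $\varphi_n\to\varphi$ and $k_n\to k$ along $\cU$.

Let $f_k(g)\,dg$ be the image of $f(g)\,dg$ under right translation by $k$. Then
$$
 \Phi(f)\psi_{y_n}=\int_Gf_{k_n}(g)\,\Phi_{gk_n^{-1}}\psi_{y_n}\,dg .
$$
The integrand differs from $f_k(g)\Phi_gW_n\varphi$ by a family of packets with centers $gm_n$, whose norms tend to zero along $\cU$ uniformly in $g$. By \eqref{avg}, the sequence in \eqref{inran} is bounded and equals $I(f_k\varphi)$ in $L^2_\cU$.

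2. Choose $F_n$ supported in $\Omega_n$ with $\|F_n\|\le1$ and $\|\sB D\sB^*F_n\|\ge n_D(\Omega_n)-1/n$. Put $u=(\sB^*F_n)\in L^2_\cU$. Since $F_n\to0$ weakly and $\sB^*\sB\equiv1$, we have
$$
 \|u\|\le1,\qquad\cK u=0,\qquad\|Du\|=\lim\nolimits_\cU n_D(\Omega_n).
$$
Let $u'=(u'_n)$ be orthogonal to $\ran I$. By the Cauchy--Schwarz inequality and \eqref{v2},
$$
 |(\Phi(f)\sB^*F_n,u'_n)|\le C\sum_j\sup_{y\in\Omega_n}\bigl|\bigl(v_n^{-1/2}\Phi(f)\psi^j_y,u'_n\bigr)\bigr| .
$$
Apply \eqref{inran} to points $y_n$ at which half of the supremum is reached. It shows that the right-hand side tends to zero along $\cU$. Hence $\Phi(f)u\in\ran I$.

The subspace $\ran I$ is invariant under $\Psi$, so $Du\in\ran I$ for all $D\in\cJ$. The orthogonal projection $II^*$ onto it commutes with $\cA$. Therefore $Du=DII^*u=I\sigma_\m(D)I^*u$, and $\|Du\|\le\|\sigma_\m(D)\|$.
\end{proof}

\begin{proposition}\label{loc2}
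Let the action on $Z\setminus Z_0$ be amenable, let $D\in\cJ_0$, and let $\varepsilon>0$. There are $\lambda_0$, $K$ and $R$ such that every Borel set $\Omega\subset\{|m|\ge\lambda_0\}$ contains a Borel set $\Omega'$ of size $(K,R)$ with $n_D(\Omega')\ge n_D(\Omega)-\varepsilon$.
\end{proposition}
\begin{proof}
1. If $D$ is compact, then $n_D(\{|m|\ge\lambda_0\})\to0$ as $\lambda_0\to\infty$. By approximation we may therefore assume that $D=\sum_j\Phi(f_j)A_j$ is a finite sum. Here the $f_j$ are supported in a compact set $K_0$, and the $A_j$ are classical with symbols supported in a compact set $X_0\subset X\setminus Z_0$. By (W1) and (W2), $\sB D\sB^*$ is the integral over $g\in K_0$ of operators whose kernels satisfy
\begin{equation}\label{kernel}
 |k_g(m',m)|\le C_N(1+\rho(m',gm))^{-N}.
\end{equation}

2. Let $0<\delta<1$, and choose $\beta$ as in \eqref{amen} for the compact sets $X_0\cap Z$ and $K_0$. The inequality persists for $z$ in an open neighborhood $O\subset X$ of $X_0\cap Z$.

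Choose $A$ with microsupport in $O$ and symbol $1$ on $X_0\cap Z$. Then $D\equiv DA$ by Lemma~\ref{ideal}, and $A\sB^*1_{\{[m]\notin O\}}$ is a Hilbert--Schmidt operator by (W1). Taking $\lambda_0$ large, we may thus assume, at the cost of $\varepsilon/2$, that $[m]\in O$ for all $m\in\Omega$.

3. Let $b_m$ be the probability density on $Y$ proportional to $\max(\ell-\rho(m,\cdot),0)$. The volume estimate for balls gives $\|b_m-b_{m'}\|_{L^1}\le C\rho(m,m')/\ell$, with $C$ independent of $\ell$. Define probability densities
$$
 p_m=\int_G\beta([m],g)\,b_{g^{-1}m}\,dg .
$$
By \eqref{amen}, $\|p_{gm}-p_m\|_{L^1}<\delta$ for $g\in K_0$ and $[m]\in O$.

The function $\beta$ is uniformly continuous and supported in $X\times K_1$ for some compact $K_1$. So we can choose $\ell$, and then $\lambda_0$, such that $\|p_{m'}-p_{gm}\|_{L^1}<\delta$ whenever $g\in K_0$, $|m|\ge\lambda_0$ and $\rho(m',gm)\le1/\delta$. Consequently
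\begin{equation}\label{slow}
 \|\sqrt{p_{m'}}-\sqrt{p_m}\|_{L^2}\le\sqrt{2\delta}\qquad\text{for }m\in\Omega,\ g\in K_0,\ \rho(m',gm)\le1/\delta .
\end{equation}
The sets $\Omega_y=\{m\in\Omega\mid p_m(y)\ne0\}$ lie in $K_1\cdot B(y,\ell)$. They therefore have a size $(K,R)$ that does not depend on $y$ or $\Omega$.

4. Write $\widetilde D=\sB D\sB^*$ and consider the isometry $(JF)(m,y)=\sqrt{p_m(y)}F(m)$. The operator $J\widetilde D-(\widetilde D\otimes1)J$ is the integral over $K_0$ of the operators with the $L^2(Y)$-valued kernels
$$
 k_g(m',m)\bigl(\sqrt{p_{m'}}-\sqrt{p_m}\bigr).
$$
Apply Schur's test, using \eqref{kernel} everywhere and \eqref{slow} where $\rho(m',gm)\le1/\delta$. On functions supported in $\Omega$ this operator then has norm at most $C\sqrt\delta$, with $C$ depending only on $D$. For such functions we also have
$$
 \|(\widetilde D\otimes1)JF\|^2=\int_Y\bigl\|\widetilde D\bigl(JF(\cdot,y)\bigr)\bigr\|^2dy\le\sup_yn_D(\Omega_y)^2\,\|F\|^2 .
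$$
Hence $n_D(\Omega)\le\sup_yn_D(\Omega_y)+C\sqrt\delta$. It remains to take $\delta$ small.
\end{proof}

\paragraph{Proof of Lemma \ref{key}.}

We follow the nesting argument of \cite{LS}. There is nothing to prove for compact $D$, so let $\|D\|_\ess=1$. Since $D\equiv\sB^*(\sB D\sB^*)1_{\{|m|\ge\lambda\}}\sB$ and $\|\sB\|_\ess=1$, we have $n_D(\{|m|\ge\lambda\})\ge1$ for every $\lambda$.

Let $\lambda_j,K_j,R_j$ be given by Proposition~\ref{loc2} for $\varepsilon=2^{-j-1}$, $j\ge1$. For each $n$, apply the proposition with $j=n,n-1,\dots,1$ in turn. This produces sets
$$
 \{|m|\ge\max(n,\lambda_1,\dots,\lambda_n)\}\supset\Omega^n_n\supset\Omega_n^{n-1}\supset\dots\supset\Omega_n^1,
$$
where $\Omega_n^j$ has size $(K_j,R_j)$ and $n_D(\Omega_n^j)\ge1-2^{-j}$. In particular $\Omega_n^1$ is nonempty; choose $m_n\in\Omega^1_n$.

Let $\m'$ be admissible and derived from $(m_n)$, keeping the original indices. For fixed $j$ and all $n\ge j$,
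$$
 \Omega_n^j\subset K_j\cdot B(m_n,R_j)\subset K'_j\cdot B(m'_n,R'_j),
$$
with $K_j'$ and $R_j'$ independent of $n$. Proposition~\ref{local} gives $\|\sigma_{\m'}(D)\|\ge1-2^{-j}$ for every $j$. The inequality $\|\sigma_{\m'}(D)\|\le1$ holds because $\sigma_{\m'}$ is a representation of $\cA/\cK$. \qed

\section{Examples and Remarks}\label{sec5}

1. \emph{Compact groups of shifts.} Let a compact group act isometrically on $M$ and $E$, and let $\Phi_g$ be the shift operators. For $z=(x,\xi)\in Z$, normal coordinates and a radial frame give $\mu_z(k)\varphi(s)=k\varphi(k^{-1}s)$.

The space $N_z$ is isotropic and $G_z$-invariant. Hence multiplication by $e^{iq(s)}$, for a suitable invariant quadratic form $q$, transforms it into $T_x(Gx)\oplus\mathfrak g_x\xi\subset T_xM\oplus T^*_xM$. It follows that
$$
 \cF_z=E_x\otimes L^2(S_z),\qquad S_z=(\mathfrak g_x\xi)^\perp/T_x(Gx).
$$
Let $G_z^0\subset G_z$ denote a principal isotropy group of the linear action on $S_z$. Then $L^2(S_z)$ is a multiple of $L^2(G_z/G_z^0)$. By Theorem~\ref{compact} and induction in stages, $1+\int D_g\Phi_g\,dg$ is Fredholm if and only if its trajectory symbol is invertible on $L^2(G,E_x)^{G_z^0}$ for every $z\in Z$.

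For finite $G$ and connected $M$ this is the symbolic criterion of \cite{BSS}, which thus extends to all compact Lie groups. Principal isotropy groups play the same role in \cite{BCN}.

\medskip
2. \emph{An effective circle action for which the condition of \cite{SSS} is not necessary.} On $S^2$ let $P=(\Delta+\frac14)^{1/2}-\frac12-L_3$, where $L_3$ is the angular momentum. The eigenvalues of $P$ are $0,1,2,\dots$, each of infinite multiplicity. Let $\Phi_t=e^{-itP}$, $t\in\R/2\pi\mathbb Z$.

The Hamiltonian is nonnegative, and $Z$ is a circle of fixed points over the equator. By rotational symmetry, the same characters $e^{-ikt}$ occur in $\cF_z$ for all $z\in Z$. The norm formula of Theorem~\ref{compact}, applied to the spectral projections of $P$, shows that these are the characters with $k\ge0$. So $1+\int D_t\Phi_t\,dt$ is Fredholm if and only if
$$
 1+\int_0^{2\pi}\sigma(D_t)(z)e^{-ikt}\,dt\ne0\qquad\text{for all }z\in Z\text{ and }k=0,1,2,\dots
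$$
Ellipticity in the sense of \cite{SSS} requires this for all $k\in\mathbb Z$. Since the action is effective, principal isotropy groups cannot describe the answer for general quantized canonical transformations.

\medskip
3. \emph{Slice symbols do not suffice for noncompact stabilizers.} On the torus with coordinates $x_1,x_2$, let $P=-i\sin^3(x_1)\,\partial_{x_2}$ and $\Phi_t=e^{-itP}$, $t\in\R$. Choose $\phi\in C_c^\infty(\R)$ with $\phi(0)=0$ and $\phi(1)=1$, and let $A$ have the symbol $\xi_2^2/|\xi|^2$. Then $D=1-A\phi(P)$ lies in $\cA$.

We have $Z=\{\xi_2=0\}\cup\{\sin x_1=0\}$. On the first set $\sigma(A)$ vanishes. On the second, $G_z=\R$ and $\mu_z$ is trivial, so $\sigma_z(\phi(P))=\phi(0)=0$. Hence every slice symbol of $D$ is the identity.

Now take $m_n=(x_{1,n},0;0,n)$ with $x_{1,n}\to0$ and $n\sin^3x_{1,n}=1$. Then \eqref{h} gives $h_n(t)\to e^{-it}$, and $\sigma_\m(D)=1-\phi(1)=0$. Thus $D$ is not Fredholm, and sequences outside the transverse cotangent space are needed in Theorem~\ref{main}.

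\medskip
4. \emph{Amenability cannot be omitted from Theorem~\ref{main}, 2).} Let $G\subset SO(3)$ be free on two generators $a,b$, with the discrete topology. Let it act by shifts on the first factor of $M=S^2\times S^1$. The operator
$$
 D=1-\tfrac14(\Phi_a+\Phi_{a^{-1}}+\Phi_b+\Phi_{b^{-1}})
$$
annihilates all functions on $S^1$, so it is not Fredholm.

On the other hand, the stabilizers are abelian. Each representation $g\mapsto\sigma_\m(\Phi_g)$ is induced from a subgroup of a stabilizer, and so is weakly contained in the regular representation of $G$. In the regular representation the average of the four generators has norm $\sqrt3/2$ \cite{Kes}. Hence $D$ is limit elliptic. For nonamenable actions we obtain only the necessary condition 1) and the sufficient condition 3) of Theorem~\ref{main}.

\section{Appendix: Wave Packets}

The facts collected here are essentially known, see \cite{CF}. We include proofs because we need them uniformly in parameters.

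Let $m=(x,\xi)$, with $x$ in a compact subset of a chart, and let $0\le\chi\le1$ be a cutoff function equal to $1$ near that subset. Put
$$
 W_m\varphi(y)=|m|^{d/4}\chi(y)\,e^{i\xi(y-x)}\varphi\bigl(|m|^{1/2}(y-x)\bigr),\qquad\varphi\in\cS .
$$
Then $(W_m\varphi,W_m\varphi')\to(\varphi,\varphi')$ as $|m|\to\infty$.

Sections $u_\alpha$ form a \emph{family of packets with centers} $m_\alpha$, where $\inf|m_\alpha|>0$, if
$$
 u_\alpha=W_{m_\alpha}\varphi_\alpha+O(|m_\alpha|^{-\infty})\quad\text{in }C^\infty(M,E),
$$
with finitely many charts and with \emph{profiles} $\varphi_\alpha$ bounded in $\cS$. This notion does not depend on the charts, as the proof below shows.

\begin{proposition}
\begin{enumerate}
\item[\rm(W1)] Two families of packets satisfy
$$
 |(u_\alpha,u'_\beta)|\le C_N(1+\rho(m_\alpha,m'_\beta))^{-N}\quad\text{for all }N .
$$
Moreover, $\|u_\alpha\|_{H^{-s}}=O(|m_\alpha|^{-s})$. If the $[m_\alpha]$ stay away from the microsupport of a pseudodifferential operator $A$, then $\|Au_\alpha\|=O(|m_\alpha|^{-\infty})$.

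\item[\rm(W2)] Let $F_t$ be a smooth family of classical Fourier integral operators of order zero, associated with homogeneous canonical transformations $g_t$, with $t$ in a compact set. Then $F_tu_\alpha$ is a family of packets with centers $g_tm_\alpha$. In fixed charts,
$$
 \|F_tW_m\varphi-W_{g_tm}\,\mu(F_t,[m])\varphi\|\to0\quad\text{as }|m|\to\infty,
$$
uniformly in $t$ and for $\varphi$ in bounded sets.

Here $\mu(F_t,z)$ is the tensor product of a metaplectic operator and a matrix, and $\mu(F_t,z)\varphi\in\cS$ is jointly continuous in $(t,z,\varphi)$. If $g_tz=z$ and the same chart is used on both sides, the metaplectic factor quantizes the differential of $g_t$ at $z$. If $F_t$ is pseudodifferential near $z$, then $\mu(F_t,z)=\sigma(F_t)(z)$. We put $\mu_z(k)=\mu(\Phi_k,z)$.

\item[\rm(W3)] A family of packets remains one if its centers are moved by a bounded $\rho$-distance and stay bounded away from $0$. If $\rho(m,m')$ is bounded and $|m|\to\infty$, then $\|W_{m'}\varphi-W_mh(m,m')\varphi\|\to0$.

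\item[\rm(W4)] There are finitely many measurable families of packets $\psi^j_m$ with centers $m\in Y$, equal to zero for small $|m|$, such that $(\sB u)_j(m)=(u,\psi_m^j)$ defines a bounded operator $\sB:L^2\to\bigoplus_jL^2(Y)$ with $\sB^*\sB\equiv1$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Write $\lambda=|m|$. A packet with center $m$ is $O(\lambda^{-\infty})$ in $C^\infty$ outside any fixed neighborhood of $x$. Its local Fourier transform at $\zeta$ is $O((\lambda+|\zeta|)^{-\infty})$ for $|\zeta-\xi|\ge\varepsilon\lambda$. This gives the last two statements of (W1).

Let $|m'|\le\lambda$, so that $\rho(m,m')\le2\lambda^{1/2}$. By the same localization, the inner product of packets at $m$ and $m'$ is $O(\lambda^{-\infty})$ unless $|x'-x|\le\varepsilon$ and $|\xi'-\xi|\le\varepsilon\lambda$. In the remaining case, direct substitution gives
$$
 W_{m'}\varphi=W_m\,h(m,m')\varphi_c,\qquad\varphi_c(s)=c^{d/4}\varphi(c^{1/2}s),\quad c=|m'|/|m| .
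$$
Since $(T(w)\varphi,\varphi')$ decreases rapidly in $w$, uniformly on bounded subsets of $\cS$, we obtain (W1). The same identity gives (W3).

2. A change of chart replaces a profile $\varphi(s)$ by $e^{i\phi(s)}b(s)\varphi(\kappa(s))$. Here $b$ has bounded derivatives and is supported in $|s|\le\varepsilon\lambda^{1/2}$. On this set $|\kappa(s)|$ is comparable to $|s|$, and the derivatives of $\kappa$ of order $\ge1$ are bounded. The function $\phi$ vanishes to second order at $0$ and has bounded derivatives of order $\ge2$. So the new profiles are bounded in $\cS$.

As $\lambda\to\infty$, $b$ becomes constant, $\kappa$ linear and $\phi$ quadratic. This proves (W2) for $F_t=1$ and two different charts.

3. We may thus choose the coordinates freely. In suitable coordinates on the source side \cite[Section 25.3]{Hor}, microlocally and locally in $t$,
$$
 F_tu(y)=(2\pi)^{-d}\int e^{iS(y,\zeta)}a(y,\zeta)\widehat u(\zeta)\,d\zeta,
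$$
where $S$ is a homogeneous generating function of $g_t$ and $\det S''_{y\zeta}\ne0$. Let $g_tm=(x',\xi')$, and substitute $y=x'+\lambda^{-1/2}s$ and $\zeta=\xi+\lambda^{1/2}\tau$.

Up to $O(\lambda^{-\infty})$ we may cut off smoothly to $|\tau|\le\varepsilon'\lambda^{1/2}$ and then, by nonstationary phase, to $|s|\le\varepsilon\lambda^{1/2}$, where $\varepsilon'\ll\varepsilon$. Then $F_tW_m\varphi(y)$ equals $\lambda^{d/4}e^{i\xi'(y-x')}$ times
\begin{equation}\label{prof}
 (2\pi)^{-d}\int e^{i\lambda\Theta(\lambda^{-1/2}s,\lambda^{-1/2}\tau)}\,a(x'+\lambda^{-1/2}s,\xi+\lambda^{1/2}\tau)\,\widehat\varphi(\tau)\,d\tau,
\end{equation}
with the cutoffs absorbed in $a$, and
$$
 \Theta(q,p)=S(x'+q,\xi/\lambda+p)-x(\xi/\lambda+p)-\xi'q/\lambda .
$$
By Euler's identity and the equations of the generating function, $\Theta$ vanishes to second order at $0$. Hence the phase in \eqref{prof} has bounded derivatives of order $\ge2$, and its gradient in $\tau$ has length at least $c|s|-C|\tau|$.

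Integrate by parts where $C|\tau|\le c|s|/2$, and use the decay of $\widehat\varphi$ elsewhere. This shows that \eqref{prof} is bounded in $\cS$. As $\lambda\to\infty$ with $t$ and $[m]$ convergent, \eqref{prof} converges pointwise, and therefore in $\cS$, to
$$
 (2\pi)^{-d}a_0\int e^{i\Theta_2(s,\tau)}\widehat\varphi(\tau)\,d\tau .
$$
Here $a_0$ is the value of the leading amplitude, and $\Theta_2$ is the quadratic part of $\Theta$, which generates the differential of $g_t$. A final dilation by $(|g_tm|/|m|)^{1/2}$ gives $\mu(F_t,[m])$ and proves (W2).

4. Let $\sum\chi_j^2=1$ be a partition of unity subordinate to charts with frames $e_i$. Let $\varphi_0\in C_c^\infty(\R^d)$ have small support and norm $1$. Using the Euclidean norm of $\xi$ in the $j$th chart, put
$$
 \psi_m^{j,i}(y)=(2\pi)^{-d/2}\chi_j(y)|\xi|^{d/4}e^{i\xi(y-x)}\varphi_0\bigl(|\xi|^{1/2}(y-x)\bigr)e_i
$$
for $|\xi|\ge1$, and $\psi_m^{j,i}=0$ otherwise. Plancherel's theorem in $x$ gives $\sB^*\sB=\sum_j\chi_j\,b(-i\partial)\chi_j$, where
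$$
 b(\zeta)=(2\pi)^{-d}\int_{|\xi|\ge1}|\xi|^{-d/2}\bigl|\widehat\varphi_0\bigl(|\xi|^{-1/2}(\zeta-\xi)\bigr)\bigr|^2d\xi .
$$
The function $b$ is bounded and tends to $1$ at infinity. This proves (W4).
\end{proof}

\end{document}
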